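# Percolation in hyperbolic 3-space: a hybrid transition at the uniqueness threshold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1. Overview of the contents

This paper describes how the non-uniqueness phase of Bernoulli percolation ends in $\mathbb H^3$. For bond percolation on the random geometric graph, I prove that connection probabilities jump at the uniqueness threshold $p_u$, and that the model is nevertheless critical there. The jump is preceded by a singularity at least as strong as a square root, and the places where two clusters touch have the exponents of a critical branching process. A transition that is both discontinuous and critical is called *hybrid*.

Sections 2–6 prove this. Section 7 treats transitive graphs in $\mathbb H^d$. One geometric estimate is deferred to Section 8.

### 1.2. The graph and the threshold $p_u$

Fix $\lambda,\rho>0$ and a point $o\in\mathbb H^3$. The vertices of $G$ form a Poisson process of intensity $\lambda$ in $\mathbb H^3$. Two vertices $x,y$ are adjacent when their hyperbolic distance $|xy|$ is at most $\rho$. The edges carry independent uniform labels in $[0,1]$, and an edge is *$p$-open* if its label is at most $p$. The probability $\mathrm P_p$ averages over both vertices and labels.

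Let $p_u$ be the infimum of those $p$ for which there is a.s. exactly one infinite cluster. Comparison with a branching process gives $p_u>0$.

**Assumption 1.1.** The graph $G$ a.s. has exactly one infinite component, and $p_u<1$.

For any $\rho$, this holds for all large $\lambda$, by a Peierls argument on a fine periodic tiling as in [BB].

**Definition 1.2.** A parameter $p$ is *fibrous* if for every $\delta>0$ there is a.s. an $m$ such that every open path outside the ball $B(o,m)$ has angular diameter less than $\delta$ as seen from $o$.

Any parameter below a fibrous one is fibrous. At a fibrous parameter, every end of every cluster has a one-point boundary in the sense of Czajkowski [Cz].

**Definition 1.3.** Put $b_x=B(x,\rho/10)$. For $|xy|=r$:

- $\tau_p(r)$ is the probability that some cluster meets both $b_x$ and $b_y$;
- $\pi_p(r)$ is the probability that two distinct clusters do so;
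- a *contact* is a closed edge whose opening would join $b_x$ to $b_y$, in a configuration where they are not joined. The number of contacts is denoted by $N$.

### 1.3. The main theorems

**Theorem 1.4.** *Under Assumption 1.1 the following hold.*

1. *The parameter $p_u$ is fibrous, and there are a.s. infinitely many infinite clusters at $p_u$. Moreover $\tau_{p_u}(r)\le Ce^{-cr}$, whereas $\tau_p(r)\ge c$ for all $r$ and all $p>p_u$.*
2. *For $p\in(p_u/2,p_u]$ there is an exponent $\kappa(p)$ such that, uniformly in $p$ and $r$,*
$$\pi_p(r)\asymp e^{-\kappa(p)r},\qquad 2\le\kappa(p)\le 2+C\sqrt{p_u-p}.$$
*In particular, $\pi_{p_u}(r)\asymp e^{-2r}$.*
3. *For each fixed $r>\rho$ and all $p\in(p_u/2,p_u]$,*
$$\tau_{p_u}(r)-\tau_p(r)\ge c\sqrt{p_u-p}.$$
4. *For each fixed $r>\rho$, $\ \mathrm P_{p_u}(N\ge n)\asymp n^{-1/2}$.*

The exponent 2 in part 2 is the volume growth rate of $\mathbb H^3$. Thus, at $p_u$, the decay of the two-cluster probability exactly balances the growth of spheres.

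**Theorem 1.5.** *Let $G$ be a connected, locally finite graph with geodesic edges in $\mathbb H^d$, $d\ge2$, on which a cocompact group of isometries acts vertex-transitively. Suppose that $p_1\in(0,1)$ is fibrous and that some connection probability is discontinuous at $p_1$. Then for all distinct vertices $x,y$ and all $p<p_1$ close enough to $p_1$,*
$$\mathrm P_{p_1}(x\leftrightarrow y)-\mathrm P_p(x\leftrightarrow y)\ge c\sqrt{p_1-p}.$$

**Remark 1.6.** Czajkowski's threshold $p_0$ is the supremum of the $p$ at which each fixed ideal point is a.s. not a limit point of a given vertex's cluster. The estimate in [Cz, Section 3.4] shows that every $p<p_0$ is fibrous, so Theorem 1.5 covers that whole phase. I do not prove that $p_u$ is fibrous for these graphs. Nor do I prove an upper bound matching Theorem 1.4(3).

### 1.4. Motivation and earlier results

Benjamini and Schramm [BS96] conjectured that $p_c<p_u$ on non-amenable quasi-transitive graphs. Czajkowski [Cz] proved this for many reflection groups of $\mathbb H^3$, and Hutchcroft [Hu] for all such graphs that are hyperbolic. The recent preprint [OA] treats bond percolation in general. For continuum models see [Ty, Di].

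The upper end of this phase is much less understood. Czajkowski, following Dymara, asked whether clusters in $\mathbb H^3$ change from fibrous to "fan-shaped" before $p_u$. Theorem 1.4 shows that in the isotropic model they do not, and describes the transition that occurs instead.

In the hyperbolic plane there is uniqueness at $p_u$ [BS01]. Non-uniqueness at $p_u$ is known for certain products, Kazhdan groups and lamplighter groups [Sc, LS, HP1], and Hutchcroft and Pan [HP2] obtained quantitative results for a tree times an amenable graph. Abrupt transitions have also been computed on exactly renormalisable hierarchical networks [BSZ, NH]. The saddle-node bifurcation in [NH] is the closest precedent I know for part 3. Timár [Ti] proved that two clusters of a unimodular transitive graph touch only finitely often, and part 4 is a sharp quantitative statement of that kind.

Several of the methods have well-known ancestors. Lemma 3.2 plays the role of Gouëzel's estimate on paths avoiding a ball [Go]. The horospherical renormalisation resembles the proof of discontinuity for fractal percolation [CCD]. Section 4 is a form of Kesten's separation of arms [Ke]. Section 5 combines tree-graph bounds [AN] with annulus structures [GPS], and Section 6 uses a differential inequality in the spirit of [BA].

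## 2. Technical preliminaries

I write "$A\leftrightarrow A'$ in $D$" if an open path with all its vertices in $D$ joins a vertex in $A$ to a vertex in $A'$. A single vertex counts as a path. The *configuration in $D$* consists of the vertices in $D$ and the labels of the edges between them. Configurations in disjoint sets are independent. The positive constants $c,C$ may change from line to line.

I use the Mecke formula, the FKG inequality and the zero-one law for tail events. Let $g_p(a,b)$ be the probability that $a$ and $b$ are joined after being added as vertices. I also use the following BK inequality: the probability that several distinct pairs of added points are joined by paths whose interiors are disjoint sets of Poisson vertices is at most the product of the corresponding values of $g_p$.

To deduce this from the site version, work in a bounded region and obtain the vertices by thinning a denser process whose edges are already labelled. As the density tends to infinity, independent thinnings are disjoint with probability tending to one.

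**Lemma 2.1.** *If $b\subseteq D$ has diameter at most $\rho$, then*
$$\mathrm P_p(A\leftrightarrow A'\text{ in }D)\ge\tfrac p4\,\mathrm P_p(A\leftrightarrow b\text{ in }D)\,\mathrm P_p(b\leftrightarrow A'\text{ in }D).$$

*Proof.* Condition on the configuration in $D\setminus b$. Call a vertex in $b$ an *$A$-vertex* if it lies in $A$ or has an open edge to a vertex joined to $A$ in $D\setminus b$. Let $f$ be the conditional probability that an $A$-vertex exists, and define $f'$ likewise for $A'$.

Colour the vertices in $b$ red or blue by fair coins. A red $A$-vertex and a blue $A'$-vertex exist with conditional probability at least $ff'/4$, and the edge between them is open with probability $p$. Since $f,f'$ are increasing, FKG finishes the proof. ∎

**Corollary 2.2.** *If $\tau_p(r)e^{\alpha r}$ is unbounded, there is $R_1\ge\rho$ such that for all $x,y$*
$$\mathrm P_p\big(b_x\leftrightarrow b_y\text{ in }T(x,y)\big)\ge ce^{-\alpha|xy|},$$
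*where $T(x,y)$ is the $R_1$-neighbourhood of the segment $[x,y]$.*

*Proof.* Choose $r$ with $\frac p4\tau_p(r)>e^{-\alpha r}$. This remains true when the connection is restricted to a wide enough tube. Concatenate such connections by Lemma 2.1. The remaining length, less than $r$, costs a constant. ∎

Let $\theta(p)$ be the probability that $b_o$ meets an infinite cluster. Uniqueness at $p$ gives $\tau_p(r)\ge\theta(p)^2>0$ by FKG. By monotonicity,
$$\inf_r\tau_p(r)>0\quad\text{and}\quad\inf_r\tau_p(r)\ge\theta(p_u)^2\qquad\text{for }p>p_u.\tag{2.1}$$

The infinite component of $G$, marked by the surrounding configuration, is a unimodular random network under the Palm measure. Bernoulli percolation on such a network has $0$, $1$ or $\infty$ infinite clusters, and an invariant property a.s. holds for all of them or for none [AL, Corollary 6.9, Theorem 6.15]. This gives the following version of a theorem from [LS].

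**Lemma 2.3.** *If $p<1$ and $\inf_r\tau_p(r)>0$, then there is a.s. exactly one infinite cluster.*

*Proof.* Consider the Hilbert space of functions of a configuration and one of its clusters $K$, with squared norm $\mathrm E_p\sum_Kf(K)^2$. The indicators of $\{K\cap b_x\ne\emptyset\}$, $x\in\mathbb H^3$, have inner products bounded away from zero. So the element of least norm in their closed convex hull is non-zero. It is also invariant under isometries.

By ergodicity, the clusters on which this element is maximal a.s. form a non-empty finite family. They are infinite, since no finite set of points can be chosen invariantly. By the two facts just quoted, this family contains all the infinite clusters and has one member. ∎

## 3. The clusters at $p_u$ are fibrous

**Theorem 3.1.** *The parameter $p_u$ is fibrous, and $\theta(p_u)>0$.*

The proof splits according to the decay rate of $\tau_p$. A rate above $1/2$ excludes long paths far from $o$. A rate below $1$ makes such paths so easy to reach that they produce uniqueness, even after $p$ is lowered. In dimension 3 these ranges overlap, and I divide them at $3/4$.

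### 3.1. Fast decay

**Lemma 3.2.** *If $\tau_p(r)\le Ce^{-3r/4}$, then $p$ is fibrous.*

*Proof.* Covering balls of radius $\rho$ by smaller balls gives $g_p(a,b)\le Ce^{-3|ab|/4}$. Let $\Lambda_n=\{a:n\le|oa|<n+1\}$. For $a\in\Lambda_n$, the set $\Lambda_n\cap B(a,s)$ has volume at most $Ce^s$. Hence
$$\int_{\Lambda_n}g_p(a,b)\,db\le Ce^{n/2}.$$

By Mecke and BK, the expected number of 7-tuples of vertices in $\Lambda_n$ lying in order on a self-avoiding open path is at most $Ce^{2n}(e^{n/2})^6=Ce^{5n}$. A self-avoiding path with $e^{3n/4}$ vertices in $\Lambda_n$ supplies $ce^{21n/4}$ such tuples. By Borel–Cantelli, a.s. there is no such path for large $n$.

An edge at a vertex in $\Lambda_n$ subtends an angle at most $Ce^{-n}$. So for large $m$, every self-avoiding open path outside $B(o,m)$ has angular length at most $C\sum_{n\ge m}e^{-n/4}$. ∎

### 3.2. Slow decay

I now use the upper half-space model. For $\xi\in\mathbb R^2$, let $W(\xi,h)$ be the Euclidean half-ball of radius $h$ about $\xi$. It is a hyperbolic half-space.

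**Lemma 3.3.** *Suppose that $\tau_p(r)e^{3r/4}$ is unbounded. There is a constant $K$ such that, whenever $x=(\xi,2h)$, $D\supseteq W(\xi,Kh)$ and $A\cap W(\xi,Kh)=\emptyset$,*
$$\mathrm P_p\big(A\leftrightarrow W(\xi,h)\text{ in }D,\ \ A\not\leftrightarrow B(x,m)\text{ in }D\big)\le Ce^{-m/5}.$$

*Proof.* Take $R_1$ from Corollary 2.2 with $\alpha=3/4$. Let $Z$ be the set of vertices joined to $A$ in $D$, and put $W=W(\xi,2h)$. Fix a maximal $\rho/100$-separated set, called the net.

Consider pairs $u,v$ of net points with $u$ within $\rho$ of $W$ and $|uv|\le R_1+4\rho$. Let $T_{uv}$ be the union of $T(x,u)$ and the $\rho/10$-neighbourhood of $[u,v]$. Choose $K$ so that the $\rho$-neighbourhoods of all these sets lie in $W(\xi,Kh)$.

Let $\mathcal E_{uv}$ be the event that $Z$ is at distance more than $\rho$ from $T_{uv}$ and has a vertex within $1.4\rho$ of $v$. This event, and the set $Z$ on it, are determined by the configuration outside $T_{uv}$.

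*Step 1: for large $m$, the event in the lemma implies*
$$\sum_{u,v:\ |xu|\ge m-C}e^{-|xu|}\,\mathbf 1_{\mathcal E_{uv}}\ge c.\tag{3.1}$$
Indeed, $Z$ avoids $B(x,m)$ and contains a path $\gamma\subseteq W$ from within $\rho$ of the plane bounding $W$ to $W(\xi,h)$. Seen from $x$, this path has angular diameter at least $c$.

For a vertex $a$ of $\gamma$, follow $[x,a]$ until the distance to $Z$ first equals $R_1+3\rho$. Let $u$ be a net point within $\rho/100$ of the stopping point, and $z$ a vertex of $Z$ nearest to $u$. Let $v$ be a net point within $\rho/100$ of the point of $[u,z]$ at distance $1.3\rho$ from $z$. Then $\mathcal E_{uv}$ occurs and $|xu|\ge m-C$.

The directions of $a$ and of its edges lie within angle $Ce^{-|xu|}$ of the direction of $u$. These caps cover the radial projection of $\gamma$, which is connected. This proves (3.1).

*Step 2: for $n\ge1$,*
$$\sum_{u,v:\ |xu|\le n}e^{-3|xu|/4}\,\mathrm P_p(\mathcal E_{uv})\le Cn.\tag{3.2}$$
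Fix a large constant $R_2$. If $b_x\leftrightarrow A$ in $D$, let $\mathcal P$ be the set of vertices $y\in B(x,n+R_2)$ that lie on every such path and are joined to $b_x$ in $D$ within distance $R_2$ of $[x,y]$. Otherwise let $\mathcal P=\emptyset$.

Take a self-avoiding open path from $b_x$ to $A$ in $D$, and let $y$ be its last vertex in $\mathcal P$. Replace the part before $y$ by a path within $R_2$ of $[x,y]$. The new path still contains $\mathcal P$, so all of $\mathcal P$ lies within $R_2$ of $[x,y]$. Every such tube lies in one of $Ce^{2n}$ fixed sets of volume $Cn$. Poisson tail bounds therefore give $\mathrm E_p|\mathcal P|\le Cn$.

Conversely, given $\mathcal E_{uv}$, we have $b_x\leftrightarrow b_v$ in $T_{uv}$ with probability at least $ce^{-3|xu|/4}$, by Corollary 2.2 and Lemma 2.1. Add a vertex $y$ within $\rho/10$ of the midpoint between $v$ and the nearest vertex of $Z$. With probability at least $p^2$ it joins $Z$ to that path, and then $y\in\mathcal P$. Each location $y$ serves boundedly many pairs $u,v$. The Mecke formula now gives (3.2).

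By (3.1) and (3.2), the probability in the lemma is at most $C\sum_{n\ge m-C}ne^{-n/4}$. ∎

**Lemma 3.4.** *Let $D=W(0,2e^\rho)$. If $p$ is not fibrous, then for every unit vector $\zeta\in\mathbb R^2$ and every $h<1/2$, a.s. $W(0,h)\leftrightarrow W(\zeta,h)$ in $D$.*

*Proof.* Let $U=W(0,h)$, and let $V$ be the complement of $W(0,1)$. Suppose that $\mathrm P_p(U\not\leftrightarrow V)>0$. By invariance, the same holds for any two half-spaces at distance at least $\log(1/h)$.

Fix $\delta>0$. For large $m$, cover the complement of $B(o,m)$ by finitely many half-spaces at distance $m-1$ from $o$. A path outside $B(o,m)$ of angular diameter at least $\delta$ joins two of them that are at least $\log(1/h)$ apart. By FKG, with positive probability no such pair is joined. The zero-one law then makes $p$ fibrous, a contradiction.

So $U\leftrightarrow V$ a.s. Any bounded set is free of vertices with positive probability, so a.s. there are such paths avoiding any given bounded set. Stopped on entering $V$, they lie in $D$, and they can be chosen to end within Euclidean distance $h/2$ of the unit circle.

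Cover that circle by finitely many discs of radius $h/2$ centred on it. For one of the centres $\zeta$, the tail event that $U\leftrightarrow W(\zeta,h)$ in $D$ outside every bounded set has positive probability, hence probability one. Rotations give the same for every $\zeta$. ∎

### 3.3. Proof of Theorem 3.1

Put $p=p_u$ and suppose that it is not fibrous. By Lemma 3.2, the hypothesis of Lemma 3.3 holds. Write $x_\xi=(\xi,2h)$ and take $D$ from Lemma 3.4.

Apply Lemma 3.3 first with $\xi=0$, $A=W(\zeta,h)$, and then with $\xi=\zeta$, $A=B(x_0,m)$. Given $\delta>0$, we obtain an $m$ such that for all small $h$
$$\mathrm P_p\big(B(x_0,m)\leftrightarrow B(x_\zeta,m)\text{ in }D\big)\ge1-2\delta.\tag{3.3}$$
As $h\to0$, the distance $|x_0x_\zeta|$ takes all large values. Covering the two balls by small ones and using Lemma 2.1 gives $\inf_r\tau_p(r)>0$. So the infinite cluster is unique by Lemma 2.3.

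Let $\mathcal U_\xi$ be the event that all vertices of $B(x_\xi,m)$ joined to the outside of $B(x_\xi,n)$ are joined to one another in $B(x_\xi,n)$. By uniqueness, it has probability at least $1-\delta$ for some $n$ independent of $h$. Fix this $n$, and then take $h$ very small.

Declare an edge $\{\xi,\xi+\zeta\}$ of $\mathbb Z^2$ *good* if $\mathcal U_\xi$, $\mathcal U_{\xi+\zeta}$ and the translate by $\xi$ of the event in (3.3) occur. The range of dependence is bounded in terms of $\rho$ alone. Replace $D$ by a large hyperbolically bounded subset, losing at most $\delta$ in probability. The probability of being good is then continuous in $p$, so it exceeds $1-6\delta$ at some $p'<p_u$.

If $\delta$ was chosen small enough, the good edges dominate supercritical percolation on $\mathbb Z^2$ [LSS]. Thus $\mathrm P_{p'}(B(x_0,m)\leftrightarrow B(x_\xi,m))\ge c$ for all $\xi\in\mathbb Z^2$. The distances $|x_0x_\xi|$ are unbounded with bounded gaps. Lemmas 2.1 and 2.3 give uniqueness at $p'<p_u$, a contradiction. Hence $p_u$ is fibrous.

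It remains to show that $\theta(p_u)>0$. Suppose first that $\tau_p(r)\le Ce^{-3r/2}$. Let $T_p$ and $Q$ be the operators with kernels $g_p(a,b)$ and $\mathbf 1_{|ab|\le\rho}$ relative to $\lambda\cdot\mathrm{vol}$. Splitting a path at its edges with labels in $(p,p+\varepsilon]$ and using BK gives, as kernels,
$$I+T_{p+\varepsilon}\le\sum_{k\ge0}(I+T_p)\big[\varepsilon Q(I+T_p)\big]^k.$$
The function $f(a)=e^{-5|ab|/4}$ satisfies $T_pf\le Cf$ and $Qf\le Cf$. So $g_{p+\varepsilon}(a,b)\le Cf(a)$ for small $\varepsilon$, contradicting (2.1).

Corollary 2.2 therefore applies with $\alpha=3/2$. For $|oy|=n$, let $H_y=\{b_o\leftrightarrow b_y\text{ in }T(o,y)\}$, and let $a_n\ge ce^{-3n/2}$ be its probability. Suppose that $y,y'$ subtend an angle $\vartheta$, and put $s=\log(1/\vartheta)+C$.

If $s<n$, let $z\in[o,y']$ have $|oz|=s$, so that $T(z,y')$ is disjoint from $T(o,y)$. The event $H_{y'}$ implies $B(z,R_1+\rho)\leftrightarrow b_{y'}$ in $T(z,y')$. By Lemma 2.1 and Corollary 2.2, this has probability at most $Ce^{3s/2}a_n$. Thus
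$$\mathrm P_p(H_y\cap H_{y'})\le C\vartheta^{-3/2}a_n^2,$$
and this also holds trivially if $s\ge n$. Since $\vartheta^{-3/2}$ is integrable on the 2-sphere, the second moment method gives $\mathrm P_p(\bigcup_yH_y)\ge c$ for all $n$. Hence $\theta(p_u)>0$. ∎

## 4. Two clusters crossing a slab

In Sections 4–6, $p\in(p_u/2,p_u]$, and all constants are uniform in $p$.

### 4.1. Slabs and gates

**Definition 4.1.** Let $t$ be the coordinate of orthogonal projection onto a geodesic, called the *axis*. The set $S[a,b)=\{a\le t<b\}$ is a *slab* of width $b-a$. A *crossing* is an open path in the slab from $\{t\le a+\rho\}$ to $\{t\ge b-\rho\}$. Let $q_p(s)$ be the probability that a slab of width $s$ has two crossings that are not joined in it. Put $q_p(s)=1$ for $s\le2\rho$.

The function $q_p$ is non-increasing, and $q_p(s+s')\le q_p(s)q_p(s')$ by independence. Therefore
$$\kappa(p)=-\lim_{s\to\infty}s^{-1}\log q_p(s)\quad\text{exists, and}\quad q_p(s)\ge e^{-\kappa(p)s}.\tag{4.1}$$
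Prescribing two separate open chains along the axis, with no other vertices nearby, gives $q_p(s),\pi_p(s)\ge ce^{-\kappa_0s}$ for some constant $\kappa_0\ge2$. In particular $\kappa(p)\le\kappa_0$.

Put $w=5\rho$ and $\beta=e^{-\kappa_0w}/2$. Call $S[iw,(i+1)w)$ a *block* and $S[iw+\rho,iw+4\rho)$ its *middle*. Its *gate* is the part of the middle within distance $R$ of the axis. A block is *good* if

- (a) every crossing of its middle meets the gate;
- (b) it has at most $M$ vertices within distance $R+\rho$ of the axis.

A crossing that avoids the gate stays at distance $R$ from the centre of the block. For large $R$, it has angular diameter at least $c$ from there. By Theorem 3.1, I can fix $R\ge\rho$ and then $M$ so that a block is bad with probability at most $\beta$, for every $p\le p_u$.

For $n\ge2$, let $E_n$ be the event that $S[0,nw)$ has two crossings not joined in it, and that its first and last blocks are good. Decomposing by the first and last good blocks gives
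$$q_p(nw)\le\sum_{j=0}^{n-2}(j+1)\beta^j\,\mathrm P_p(E_{n-j})+n\beta^{n-1}.\tag{4.2}$$

On $E_n$ there are two open paths between the end gates that are not joined in the slab and meet those gates only at their endpoints. Delete the vertices of the two gates, and let $K_1,K_2$ be the components containing the interiors of these paths. I call them a *sealed pair*.

By (a), $K_1$ and $K_2$ lie in $S[\rho,nw-\rho)$. So they remain distinct components whatever happens outside the slab. Let $J_n$ be the least number of edges of $G$ between the members of a sealed pair.

### 4.2. Assembling sealed pairs

Consider finitely many disjoint slabs, each consisting of at least two blocks. A *collar* is an end gate extended along the axis to the adjacent face of its slab. I join the slabs in a tree pattern by disjoint *junctions*, with the following properties.

- Each junction is a connected union of at most three balls or solid cylinders, with radii and lengths between $\rho$ and a fixed constant.
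- Each collar lies in a junction, and the junctions meet the slabs only in collars.
- The $\rho$-neighbourhood of a junction meets the slabs only in the regions counted in (b) for the corresponding end blocks.

In each junction, choose boundedly many disjoint tiny balls of a fixed radius. Colour them 1 and 2 so that each colour is $\rho/3$-dense in the junction.

**Lemma 4.2.** *Suppose there are $k$ junctions, and let $l\le\infty$. Let $\mathcal A$ be the event that each slab has its event $E_n$ and that the sum of their numbers $J_n$ is at most $l$. With probability at least $c^k\mathrm P_p(\mathcal A)$, there are distinct clusters $K^1,K^2$ such that:*

- *$K^i$ meets every ball of colour $i$;*
- *in the junctions, all vertices outside the slabs are isolated, except for one vertex of $K^i$ in each ball of colour $i$;*
- *at most $l+Ck$ edges of $G$ join $K^1$ to $K^2$.*

*Proof.* At a cost of $c^k$, require the $\rho$-neighbourhood of each junction to have boundedly many vertices outside the slabs. This is independent of $\mathcal A$. By (b), each such neighbourhood then has boundedly many vertices in total.

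Add one vertex in each tiny ball. By the Mecke formula this costs $c^k$, since the added vertices can be identified in at most $C^k$ ways. At most $Ck$ edges now have an endpoint in a junction, so resetting their states costs another $c^k$.

Choose a minimising sealed pair in each slab. Close all the edges just mentioned, except the first and last edges of the chosen paths. Then, in each junction, open edges connecting the new vertices of colour $i$ to one another and to the endpoints of the $i$-th paths. This gives the required clusters. ∎

**Proposition 4.3.** *We have $q_p(s)\asymp\pi_p(s)\asymp e^{-\kappa(p)s}$. Moreover, there is $j_0$ such that for all large $n$*
$$\max_{0\le j\le j_0}\mathrm P_p(E_{n-j})\ge ce^{-\kappa(p)nw}.\tag{4.3}$$

*Proof.* Place $k$ slabs of $n$ blocks consecutively on one axis, with a cylindrical junction around each of the $k+1$ faces. Lemma 4.2 gives $q_p(knw)\ge c^{k+1}\mathrm P_p(E_n)^k$. Letting $k\to\infty$ yields
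$$\mathrm P_p(E_n)\le Ce^{-\kappa(p)nw}.$$
Since $\beta e^{\kappa(p)w}\le1/2$, inequality (4.2) gives $q_p(s)\le Ce^{-\kappa(p)s}$.

For large $j_0$ and $n$, the terms of (4.2) with $j>j_0$ and the final term total at most $\frac12e^{-\kappa(p)nw}$. So (4.1) implies (4.3).

Clearly $\pi_p(r)\le q_p(r-\rho)$. For the reverse bound with $r$ large, use (4.3) to choose a slab along $[x,y]$ of width between $r-C$ and $r$. Extend its collars to cylinders containing $b_x$ and $b_y$, and put tiny balls of both colours in each of $b_x,b_y$. Then apply Lemma 4.2. For bounded $r$, use $\pi_p(r)\ge ce^{-\kappa_0r}$. ∎

### 4.3. The expected number of contacts

Fix $x,y$ with $r=|xy|>\rho$ and with midpoint $o$. Constants may now depend on $r$. Let $N_m$ count the contacts in $B(o,m)$, and put
$$\chi(p)=\sum_{n\ge0}2^{(2-\kappa(p))n}.$$

**Proposition 4.4.** *We have $\kappa(p)\ge2$ and*
$$\tau_{p_u}(r)-\tau_p(r)\ge\int_p^{p_u}\mathrm E_sN\,ds\ge c\int_p^{p_u}\chi(s)\,ds.\tag{4.4}$$
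*If $\kappa(p)=2$, then $\mathrm E_pN_m\ge cm$ for large $m$.*

*Proof.* For each edge, consider the event that its label $s$ lies in $(p,p_u]$ and that it is pivotal for $b_x\leftrightarrow b_y$ at parameter $s$. On this event the connection first appears at $s$. These events are therefore disjoint, which proves the first inequality in (4.4).

Place the slab $S[r+2\rho,\,r+2\rho+nw)$ on a ray from $o$. For the near junction, take $B(o,r)$ together with the near collar extended back to $o$. For the far junction, take the far collar. Let $b_x$ contain a tiny ball of colour 1 and meet none of colour 2, and do the opposite for $b_y$.

By Lemma 4.2, with probability at least $c\,\mathrm P_p(E_n)$ there is a contact in the far collar. We can choose $ce^{2nw}$ rays for each $n$ so that all these collars have bounded overlap. Thus
$$\mathrm E_pN\ge c\sum_ne^{2nw}\mathrm P_p(E_n)\ge c\chi(p)$$
by (4.3). Truncating the sum gives the claim about $N_m$.

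The integral in (4.4) is finite, so $\kappa(s)>2$ for almost every $s$. Two crossings that are not joined at $p$ are also present and not joined at slightly smaller parameters. Letting $s\uparrow p$ through values with $\kappa(s)>2$, we get $q_p(l)\le\liminf q_s(l)\le Ce^{-2l}$. Hence $\kappa(p)\ge2$. ∎

## 5. Sprinkling: proof of the main theorem

### 5.1. Slabs separating a finite set

A *cell* of $\mathbb H^d$ is a set $I\times(s/2,s]$, where $I\subset\mathbb R^{d-1}$ is a dyadic cube of side $s$. All cells are isometric, and each has one parent and $2^{d-1}$ children. A *move of length $n$* leads from a cell to its ancestor $n$ generations up, or to one of its $2^{(d-1)n}$ descendants $n$ generations down.

**Theorem 5.1.** *Fix a cell $z_0$ and $L>0$. Every set $F\ni z_0$ of $k+1\ge2$ cells can be encoded injectively by one of at most $C^k$ schemes together with a sequence of moves, as follows.*

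1. *The scheme determines the number of moves and their directions. There are at most $2k$ moves, and at most $2k-1$ go down. The starting cell of each move is determined by the scheme and the earlier moves.*
2. *To each move of length $n$ belongs a slab of width $(n-2)\log2$, whose axis meets its two faces within bounded distance of the two cells of the move.*
3. *These slabs are pairwise disjoint and at distance more than $L$ from the cells of $F$. Each has cells of $F$ on both sides.*

The proof is deferred to Section 8.

Take $d=3$ and $z_0\ni o$, and let $q_p(F)$ be the product of $q_p$ over the widths of the slabs of $F$. Summed over its possibilities, an upward move contributes at most $C\sum_n2^{-2n}$, and a downward move at most $C\chi(p)$. If all cells of $F$ meet $B(o,m)$, $m\ge1$, then every move has length at most $Cm$. Summing over such sets $F$ gives
$$\sum_{|F|=k+1}q_p(F)\le C^k\chi_m^{2k-1},\qquad\text{where }\chi_m=\min(\chi(p),m).\tag{5.1}$$
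The value $m=\infty$ is allowed.

**Proposition 5.2.** *For $1\le m\le\infty$ and $0<\varepsilon\le1-p$,*
$$\mathrm P_{p+\varepsilon}\big(b_x\leftrightarrow b_y\text{ in }B(o,m)\big)\le\tau_p(r)+\sum_{k\ge1}\big(C\varepsilon\chi_m^2\big)^k.$$

*Proof.* Call an edge *new* if it lies in $B(o,m)$ and its label is in $(p,p+\varepsilon]$. Suppose that the $p$-open and new edges together join $b_x$ to $b_y$, but the $p$-open edges alone do not. Take a connecting path with the fewest new edges, $e_1,\dots,e_l$. By minimality, its $l+1$ remaining pieces lie in distinct $p$-clusters.

Form $F$ from $z_0$ and a maximal family of cells containing endpoints of the $e_i$, subject to all cells of $F$ being more than $2\rho$ apart. For a suitable $L>\rho$, every $e_i$ lies within $L$ of a cell of $F$, and $b_x\cup b_y$ lies within $L$ of $z_0$. The case $F=\{z_0\}$ has probability at most $C\varepsilon$.

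Otherwise, consider a slab of $F$. The cyclic sequence $o,e_1,\dots,e_l,o$ avoids it and changes sides at least twice. So two different pieces cross the slab, and they are not joined at $p$.

In addition, each of the $k$ cells of $F\setminus\{z_0\}$ contains an endpoint of a new edge. All these events depend on disjoint regions. So a given $F$ occurs with probability at most $(C\varepsilon)^kq_p(F)$. Now apply (5.1). ∎

### 5.2. Proof of Theorem 1.4(1)–(3)

Theorem 3.1 says that $p_u$ is fibrous. Condition (a) for a block is independent of the event that its gate contains no vertices. When both hold, no open path passes through the block. By independence of the blocks, $\tau_{p_u}(r)\le Ce^{-cr}$.

This excludes uniqueness at $p_u$. Since $\theta(p_u)>0$, there are infinitely many infinite clusters. Together with (2.1), this proves part 1.

Choose $r$ with $\tau_{p_u}(r)\le\theta(p_u)^2/2$. For $p\le p_u<p'\le1$, Proposition 5.2 with $m=\infty$ and (2.1) give
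$$\tfrac12\theta(p_u)^2\le\sum_{k\ge1}\big(C(p'-p)\chi(p)^2\big)^k.$$
Hence $(p'-p)\chi(p)^2\ge c$. Letting $p'\downarrow p_u$, we obtain
$$\chi(p)\ge c\,(p_u-p)^{-1/2},\qquad\chi(p_u)=\infty.\tag{5.2}$$

Since $\chi(p)\le C/(\kappa(p)-2)$, this gives $\kappa(p)\le2+C\sqrt{p_u-p}$. With Propositions 4.3 and 4.4, part 2 follows. Substituting (5.2) into (4.4), for any $r>\rho$, proves part 3. ∎

**Remark 5.3.** Proposition 5.2 also gives
$$\mathrm P_{p_u+\varepsilon}\big(b_x\leftrightarrow b_y\text{ in }B(o,m)\big)\le\tau_{p_u}(r)+C\varepsilon m^2.$$
So the connections responsible for the jump must travel a distance of order at least $\varepsilon^{-1/2}$.

## 6. The number of contacts

**Theorem** (recalled Theorem 1.4(4))**.** *For fixed $r>\rho$, $\ \mathrm P_{p_u}(N\ge n)\asymp n^{-1/2}$.*

*Proof of the upper bound.* For $0<h\le1$ put
$$f(h)=\mathrm E_p\big[Ne^{-hN};\,N<\infty\big],\qquad X(h)=\sum_{n\ge2}e^{2nw}\,\mathrm E_p\big[e^{-hJ_n};\,E_n\big].$$
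I claim that
$$f(h)\le C\big(1+X(h)\big),\qquad -f'(h)\ge cX(h)^3.\tag{6.1}$$

For the first inequality, consider a cell at distance $nw+O(1)$ from $o$. Separate its $\rho$-neighbourhood from $b_x\cup b_y$ by a slab of $n$ blocks. A contact at this cell forces one crossing joined to $b_x$ and another joined to $b_y$.

Between the first and last good blocks, these crossings give a sealed pair, and every edge between its members is a contact. So $N\ge J_{n-j}$ in the decomposition (4.2). The number of edges at the cell is independent of the slab. Summing over the $Ce^{2nw}$ cells and over $n$, and using $\beta e^{2w}\le1/2$, gives the first inequality.

For the second, fix $n_0,n_1,n_2\ge2$ and a large constant $L$. Choose a point $z$ at distance $r+2\rho+n_0w+L$ from $o$. Choose two rays from $z$ making angles at least $\pi/2$ with each other and with $[z,o]$. Along $[z,o]$ and the two rays, place slabs of $n_0,n_1,n_2$ blocks, each starting at distance $L$ from $z$.

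For large $L$ these slabs are disjoint, and their three collars extended to $z$ form a junction. At $o$ and at the two far ends, use the junctions from Proposition 4.4. Apply Lemma 4.2 for each $l$ and sum with weights $e^{-hl}-e^{-h(l+1)}$. This gives
$$\mathrm E_p\big[e^{-hN};\text{ both far collars contain contacts}\big]\ge c\prod_{i=0}^2\mathrm E_p\big[e^{-hJ_{n_i}};\,E_{n_i}\big].$$

There are $ce^{2(n_0+n_1+n_2)w}$ choices of $z$ and the two far ends, if each is taken from a 1-separated set. A pair of contacts determines $z$ and the $n_i$ up to bounded error, so it is counted boundedly many times. Since $-f'(h)=\mathrm E_p[N^2e^{-hN};N<\infty]$, summation proves the second inequality.

By (6.1), $(f^{-2})'\ge c$ on the initial interval where $f\ge2C$. Hence $f(h)\le Ch^{-1/2}$ on $(0,1]$. Integrating over $(0,1/n]$ gives
$$\mathrm P_p(n\le N<\infty)\le Cn^{-1/2}.$$
By (4.4), $N<\infty$ a.s. for almost every $p$. A contact at $p_u$ is also a contact at all slightly smaller parameters. Letting $p\uparrow p_u$ through such values gives the upper bound.

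*Proof of the lower bound.* Work at $p_u$, where $\kappa=2$. Given two contacts in $B(o,m)$, let $F$ consist of $z_0$ and a cell containing an endpoint of each. Every slab of $F$ separates $b_x\cup b_y$ from one of the contacts, so it has two crossings that are not joined. The numbers of edges at these cells have bounded second moments and are independent of the slabs. Thus (5.1) with $k\le2$ gives $\mathrm EN_m^2\le Cm^3$.

On the other hand, $\mathrm EN_m\ge cm$ by Proposition 4.4. The upper bound gives $\mathrm E[N_m;\,N_m\le\delta m^2]\le C\sqrt\delta\,m$. For a small fixed $\delta$, Cauchy–Schwarz therefore yields
$$\mathrm P(N>\delta m^2)\ge\frac{\mathrm E[N_m;\,N_m>\delta m^2]^2}{\mathrm EN_m^2}\ge\frac cm.\qquad∎$$

## 7. The case of a transitive graph

*Proof of Theorem 1.5.* Let $\rho$ bound the edge lengths, and work with $p\in(p_1/2,p_1]$. Define slabs and gates as before, and call a block good if it satisfies (a). Since $p_1$ is fibrous and the action is cocompact, the probability $\beta$ of a bad block can be made as small as we wish, uniformly over all blocks.

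Fix a large constant $L$. For vertices $v,v'$, let $q_p(v,v')$ be the supremum of the two-crossing probability over slabs whose axis meets the two faces within $L$ of $v$ and $v'$. Redefine
$$\chi(p)=\sum_{v'}q_p(v,v').$$
By transitivity, this does not depend on $v$.

Each move in Theorem 5.1 now contributes at most $C\chi(p)$. So the proof of Proposition 5.2 bounds the increase of a given connection probability between $p$ and $p+\varepsilon$ by $\sum_{k\ge1}(C\varepsilon\chi(p)^2)^k$. Connection probabilities are left-continuous, so the assumed discontinuity is a jump on the right. As in (5.2),
$$\chi(p)\ge c\,(p_1-p)^{-1/2}.$$

Now fix any distinct $x,y$, and let $N$ count the contacts for $x\leftrightarrow y$. The first inequality of (4.4) holds with $p_1$ in place of $p_u$. It therefore suffices to prove
$$\chi(p)\le C(1+\mathrm E_pN).\tag{7.1}$$

For each vertex $u$, choose a group element $g_u$ with $g_ux=u$. Let $\Pi(u,u')$ be the probability that some edge at $u'$ is a contact for $g_ux\leftrightarrow g_uy$. Then $\sum_{u'}\Pi(u,u')\le2\mathrm E_pN$.

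The graph $G$ is transitive and one-ended, hence 2-connected. Consider a slab of $n$ blocks, and let $u,u'$ be vertices nearest to the points where its axis meets its faces. Choose a 2-connected subgraph $H$ of bounded size containing $g_ux$, $g_uy$ and the vertices of the first gate. Choose $H'$ likewise, containing an edge $e$ at $u'$ and the vertices of the last gate.

For large $n$, the event $E_n$ gives two paths from $H$ to $H'$ with interiors outside $H\cup H'$. By (a), these interiors lie in distinct components once $H\cup H'$ is deleted. By Menger's theorem, the paths extend disjointly in $H$ to $g_ux,g_uy$, and in $H'$ to the endpoints of $e$. Open the extensions, and close every edge touching $H\cup H'$ that is not on the extended paths. Then $e$ is a contact, so $\mathrm P_p(E_n)\le C\,\Pi(u,u')$.

Decomposing by the first and last good blocks now gives
$$q_p(v,v')\le C\sum_{u,u'}\beta^{(|vu|+|u'v'|)/w}\big(\Pi(u,u')+\mathbf 1_{|uu'|\le C}\big).$$
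Take $\beta$ small enough to beat the volume growth, and sum over $v'$. This proves (7.1). ∎

## 8. Proof of the estimate on separating slabs

I now prove Theorem 5.1. For a cell $z$, let $\bar z$ be the centre of its cube and $2^{j(z)}$ the side. Here $|\cdot|$ is the Euclidean norm.

**A merging tree.** For increasing integers $j$, starting with empty sets, put
$$A_j=A'_{j-1}\cup\{z\in F:j(z)=j\}.$$
Let $A'_j$ be a maximal subset of $A_j$ whose centres are $2^j$-separated. Stop at the first level $j^*\ge\max_Fj(z)$ with $|A'_{j^*}|=1$. All choices are made by a fixed rule.

The pairs $(z,j)$ with $z\in A_j$ are the *nodes*. If $z\in A'_j$ and $j<j^*$, join $(z,j)$ to $(z,j+1)$. If $z\in A_j\setminus A'_j$, say that $z$ *dies* at $j$, and join $(z,j)$ to a node $(z',j)$ with $z'\in A'_j$ and $|\bar z-\bar z'|<2^j$.

This is a tree with $k$ deaths, at least one of them at level $j^*$. Following the tree upwards, each $y\in F$ with $j(y)\le j\le j^*$ has a *representative* in $A_j$ whose centre is within $2^j$ of $\bar y$.

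**Crowded nodes.** Fix a large integer $a$. Call $(z,j)$ *crowded* if $j\le j(z)+a$, or if there is a node $(z',j')$ with
$$z'\ne z,\qquad|j-j'|\le a,\qquad|\bar z-\bar z'|<2^{j+a+1}.\tag{8.1}$$
In the latter case, one of $z,z'$ dies at a level between $j-a$ and $j+a+1$. Each $A_j$ is a union of two $2^{j-1}$-separated sets, so each death accounts for boundedly many crowded nodes. Hence there are at most $Ck$ crowded nodes.

A *run* of $z$ is a maximal interval $[i,j]$ of levels at which its nodes are not crowded. The first and last nodes of $z$ are crowded, so each run lies between two crowded nodes. To the run I assign the slab
$$\Sigma=\{v\in\mathbb H^d:2^i\le|v-\bar z|<2^j\}.$$

**Claim 8.1.** *Let $(z,l)$ be a node that is not crowded, and put $\|y\|=\max(|\bar y-\bar z|,2^{j(y)})$. Every $y\in F$ is of one of two kinds:*

- outer*: $\|y\|\ge2^{l+a}$;*
- inner*: $\|y\|\le2^{l-a}$, the representative of $y$ at level $l-a$ is $z$, and either $y=z$ or $y$ dies below level $l-a$.*

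*Proof.* This is clear for $y=z$. Suppose $y\ne z$ and $\|y\|<2^{l+a}$. By (8.1), $y$ has no node at a level in $[l-a,l+a]$, so it dies below $l-a$. Its representative at level $l-a$ has its centre within $2^{l+a+1}$ of $\bar z$, so by (8.1) it equals $z$. ∎

**Properties of the slabs.** The kind of $y$ is constant along a run. The function $v\mapsto\log|v-\bar z|$ is 1-Lipschitz in the hyperbolic metric. So for large $a$, inner and outer cells lie on opposite sides of $\Sigma$, at distance more than $L$ from it.

Both kinds occur. The cell $z$ is inner. The node $(z,j+1)$ must be crowded through (8.1), and its witness $z'$ has a node above level $j-a$, so $z'$ is outer.

Suppose that slabs belonging to different cells $z,z'$ share a point $v$. Choose levels $l,l'$ in their runs with $2^l\le|v-\bar z|<2^{l+1}$ and $2^{l'}\le|v-\bar z'|<2^{l'+1}$, and say $l'\le l$. Then $z'$ is inner for $(z,l)$, so $l'<l-a$. It follows that $|v-\bar z|\le2^{l-a+1}$, a contradiction. Different runs of one cell clearly give disjoint slabs. This proves part 3.

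**The number of runs.** By Claim 8.1, the inner cells of a run are exactly those that $z$ represents at the levels of the run. So the inner sets of any two runs are nested or disjoint.

They are also distinct. The cell $z$ is the longest-lived member of its inner set, so equal sets would have to come from runs of the same cell. But the witness $z'$ above satisfies $\|z'\|<2^{j+a+2}$, so it is inner for every later run of $z$.

A nested-or-disjoint family of distinct non-empty proper subsets of $F$ has at most $2k$ members. At most $2k-1$ of them omit $z_0$.

**The encoding.** Attach to each node $(z,j)$ the ancestor of $z$ at level $j$. Replace each run $[i,j]$ by a single edge between its two neighbouring crowded nodes. Root the resulting tree at $(z_0,j(z_0))$.

Along an edge that replaces a run, the attached cell makes a move of length $j-i+2$. This move goes up exactly when $z_0$ is inner for the run. Along any other edge, the attached cell stays the same or passes to its parent, a child or a neighbour, so there are boundedly many possibilities.

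The *scheme* records this rooted tree, the bounded choices just described, the directions of the moves, and which nodes have the form $(z,j(z))$. The tree has at most $Ck$ nodes, so there are at most $C^k$ schemes. Traversing it from the root with the given moves recovers all the attached cells, and hence $F$. This proves parts 1 and 2. ∎
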